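# Reconstruction of deformed non-rotating black holes from the scattering of a single particle

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider the axial gravitational waves emitted by a test particle that flies past a non-rotating black hole, when neither the metric nor the orbit is known. The metric has two free functions, which are required to be analytic only near infinity. We prove that one mode of the exact wave form determines the reflection amplitude of the black hole and its whole effective potential. Two multipoles determine the metric down to the horizon, together with the energy and the angular momentum of the particle. One multipole is not enough in general, but it is enough for Johannsen–Psaltis metrics with arbitrarily many deformation parameters. With one deformation parameter, the energy spectrum of the mode $l=2$, $m=1$ already fixes that parameter and the mass, except possibly at one value of the particle energy.

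## I. Introduction

The black holes of general relativity are specified by very few numbers, and gravitational waves allow us to check this prediction. A common strategy is to deform the metric [1, 2] and ask whether the deformation can be measured. The difficulty is that the source is also unknown, and a change in the source may imitate a change in the geometry.

Pei and Bambi [3] studied this question for a particle scattered by a non-rotating Johannsen–Psaltis black hole with one deformation parameter $\epsilon$. They computed the axial mode $l=2$, $m=1$ numerically. Near one reference model, they found no correlation between $\epsilon$ and the orbital parameters in the energy spectrum. This leaves open whether distant models can give the same signal, and whether the test survives when the metric is not confined to a one-parameter family.

Related results use different data or assumptions. Ryan [4] extracted the multipole moments of a vacuum spacetime from an inspiral through a continuous family of circular orbits. Quasi-normal modes have been used to fit finitely many coefficients of a metric or a potential [5]. The uniqueness theorems of Ref. [6] start from the scattering matrix, which a passive observer does not measure. The reflection amplitude enters recent models of the post-merger signal, where it is multiplied by a fitted source factor [7]. One-dimensional wave equations have been recovered from one passive measurement when the wave is launched by localized initial data [8]. In our problem both the source and the deformation extend to infinity.

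Here we show that the geometry and the source can be separated exactly. To our knowledge, this is the first uniqueness theorem for a black hole with free metric functions based on the radiation of one unknown flyby. The starting idea is Watson's [9]: time reversal ties the phase of an emission amplitude to the elastic phase shift. His argument fails for a black hole, because the horizon absorbs. We recover the missing information from the branch point of the wave form at zero frequency. The tools are the renormalized angular momentum [10] and its interpretation as a monodromy [11], which have been used to compute wave forms in general relativity [12].

Section II describes the model and states the results. Section III derives the structure of the wave form near zero frequency. Section IV reconstructs the metric and the orbit, Section V treats the energy spectrum, and Section VI contains our conclusions. We use geometrized units and write $\Lambda=l(l+1)$ and $\lambda=\Lambda-2$, with $l\ge2$.

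## II. Scattering of particles by a deformed black hole

We write the line element in terms of the tortoise coordinate $x\in\mathbb R$,

$$ds^2=A(x)\,(-dt^2+dx^2)+r(x)^2d\Omega^2, \tag{1}$$

and denote $d/dx$ by a prime. We make three assumptions.

**(i)** $A$ and $r$ are smooth and positive. As $x\to-\infty$, $r\to r_H>0$, and $A$, $r'$, $r''$ are $O(e^{\kappa x})$ for some $\kappa>0$. This holds at a non-degenerate horizon.

**(ii)** For large $x$, $A$ and $F=r'$ are given by convergent series

$$A=1-\frac{2M}{r}+\frac{A_2}{r^2}+\dots,\qquad F=1-\frac{2M}{r}+\frac{F_2}{r^2}+\dots, \tag{2}$$

with $M>0$. The origin of $x$ is fixed by $x=r+2M\ln(r/2M)+o(1)$.

**(iii)** For each multipole considered, the following number is non-zero:

$$\nu_2=-\frac{2M^2(15\Lambda+13+24/\Lambda)-2\lambda A_2-4(\Lambda+3)F_2}{(2l+1)(4\Lambda-3)}. \tag{3}$$

Condition (iii) holds for all $l$ if $A_2,F_2\le4M^2$. The Johannsen–Psaltis metrics [1] have

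$$F=1-2M/r,\qquad A=Fh, \tag{4}$$

and we allow any positive $h=1+O(r^{-3})$ compatible with (i) and (ii). The case studied in Ref. [3] is $h=1+\epsilon M^3/r^3$, with $\epsilon>-8$.

The field equations must also be specified. We regard Eq. (1) as a solution of the Einstein equations with an effective stress tensor, and we assume that this tensor has no gauge-invariant axial perturbation. The axial master equation of Gerlach and Sengupta [13] then reads

$$(-\partial_t^2+\partial_x^2-V_l)\Psi=-16\pi Ar\,\varepsilon^{ab}\nabla_bJ_a,\qquad V_l=\frac{\lambda A}{r^2}+r\Big(\frac1r\Big)''. \tag{5}$$

Here $a,b\in\{t,x\}$, $\Psi$ is $r^3$ times their master scalar, and $J_a$ is the axial projection of the stress tensor of the particle. For Schwarzschild, $V_l$ is the Regge–Wheeler potential. Ref. [3] uses an effective equation with a different source term, whose $l=2$ potential is ours with $\epsilon\to3\epsilon/2$. All our results refer to Eq. (5).

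The particle has mass $\mu$, specific energy $E>1$ and specific angular momentum $L>0$. It follows an equatorial geodesic $z^a(\tau)$ that comes from infinity, has a simple turning point at $t=\phi=0$, and returns to infinity. Up to a constant,

$$J_a=\mu\,\partial_\theta\bar Y_{lm}(\tfrac\pi2,0)\int d\phi\;e^{-im\phi}\,\dot z_a\,\delta^2(z-z(\tau))/A ,$$

where a dot is $d/d\tau$ and a bar is complex conjugation. The angular factor is non-zero exactly when $l+m$ is odd, and we consider only such modes.

The geodesic equations are $\dot t=E/A$, $\dot\phi=L/r^2$ and $A^2\dot x^2=E^2-A(1+L^2/r^2)$. With $v=\sqrt{1-E^{-2}}$, the outgoing leg satisfies

$$t=\frac rv+c\ln r+\dots,\qquad \phi=\phi_\infty-\frac{L}{Evr}+\dots,\qquad c=M\Big(\frac3v-\frac1{v^3}\Big), \tag{6}$$

where the dots are convergent series in $1/r$. The constant $c$ is strictly increasing in $v$ and vanishes at $E^2=3/2$.

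From now on, a *solution* is a solution of $w''+(\omega^2-V_l)w=0$. Let $\psi\sim e^{-i\omega x}$ be the solution that is ingoing at the horizon, and let $g\sim e^{i\omega x}$ be the one that is outgoing at infinity. Put $W[w,\tilde w]=w\tilde w'-w'\tilde w$ and $D=W[\psi,g]$. For real $\omega\ne0$, the reflection amplitude $R$ is defined by

$$2i\omega\,\psi/D=\bar g+Rg,\qquad |D|^2(1-|R|^2)=4\omega^2, \tag{7}$$

where the second equation is flux conservation.

The wave form $Z$ is the coefficient of $e^{i\omega x}$ in $\int e^{i\omega t}\Psi\,dt$ at large $x$. We integrate the source against $\psi e^{i\omega t}/D$ and integrate by parts. This gives

$$Z=C\,\frac{N^+(\omega,\psi)+N^-(\omega,\psi)}{D},\qquad N^\pm(\omega,w)=\int_0^{\phi_\infty}\! d\phi\;e^{\pm i(\omega t-m\phi)}\,(\dot t\,\partial_x\pm i\omega\dot x)(rw). \tag{8}$$

Both integrands are evaluated on the outgoing leg. The term $N^-$ is the contribution of the incoming leg, rewritten by time reversal.

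We take $C=Ke^{i\omega t_0}$, with $K\in\mathbb C\setminus\{0\}$ and $t_0\in\mathbb R$ unknown. These constants absorb $\mu$, the distance, and the time and azimuth of the periastron. The energy spectrum is proportional to $\omega^2|Z|^2$.

The data are the values of $Z$, or of $|Z|$, on one interval of positive and one interval of negative frequencies. We say that the data *determine* a quantity if any two encounters with the same data have the same value of it.

**Theorem 1.** *The wave form of one axial mode determines $M$, $E$, the reflection amplitude $R(\omega)$, and the potential $V_l(x)$ on the whole line.*

**Theorem 2.** *The wave forms of two axial modes with different $l$ determine the metric. If one of them has $m\ne0$, they also determine $L$. Within the class (4), the single mode $l=2$, $m=1$ determines $M$, $h$, $E$ and $L$. In the general class, the modes of one $l$ never determine the metric.*

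**Theorem 3.** *Among encounters with $E^2\ne3/2$, the energy spectrum of one axial mode determines the renormalized angular momentum at low frequency. For $h=1+\epsilon M^3/r^3$, the spectrum of the mode $l=2$, $m=1$ determines $M$ and $\epsilon$, whatever $E$ and $L$ are.*

## III. The wave form near zero frequency

### A. Monodromy at infinity

Fix $r_0$ beyond the periastron, so large that all the above series converge and $F\neq0$ for $|r|\ge r_0$. We label solutions by their Cauchy data at $r_0$, which lets us compare different frequencies. By (i), $\psi$ is holomorphic for $\operatorname{Im}\omega>-\kappa/2$, and in particular near $\omega=0$.

Define $(\mathcal Mw)(r)=w(re^{-2\pi i})$. The matrix $\mathcal M$ is entire in $\omega^2$ and has unit determinant. For real $\omega$, complex conjugation turns it into $\mathcal M^{-1}$, so its trace is real.

**Lemma 1.** *We have $\operatorname{tr}\mathcal M=2\cos2\pi\nu+O(\omega^6)$, where $\nu=l+\nu_2\omega^2+\nu_4\omega^4$ for some constant $\nu_4$, and $\nu_2$ is given by Eq. (3).*

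*Proof.* We solve the equation through order $\omega^4$ with the ansatz

$$w=r^{-\nu}\sum_{j=0}^2(\omega r)^{2j}f_j(1/r),\qquad f_0(0)=1. \tag{9}$$

At each order we meet the static equation with a source. Its indicial factor on $r^n$ is $(n-l-1)(n+l)$. All the powers that occur have $n\le4-l<l+1$, so only $n=-l$ is resonant, and there the equation fixes $\nu_{2j}$. The series $f_j$ converge, because infinity is a regular singular point of the static equation.

The exact solution with the same Cauchy data therefore obeys

$$\mathcal Mw=e^{2\pi i\nu}w+O(\omega^6). \tag{10}$$

Inserting this into the characteristic polynomial of $\mathcal M$ gives the trace.

Let $u_1\sim r^{l+1}$ and $u_2\sim r^{-l}$ be static solutions. By variation of parameters, $-(2l+1)\nu_2$ is the coefficient of $1/r$ in $u_1u_2/F$. The Frobenius series give

$$u_1u_2=r+\frac{M(\Lambda+4)}{\Lambda}+\frac{6M^2(\Lambda+2+12/\Lambda)-2\lambda A_2-15F_2}{(4\Lambda-3)\,r}+\dots,$$

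and Eq. (3) follows. ∎

For $A_2=F_2=0$, Eq. (3) agrees with the Schwarzschild value of Ref. [10].

By (iii), for small real $\omega\neq0$ the eigenvalues of $\mathcal M$ are $\xi^{\pm1}$, where

$$\xi=e^{i\vartheta},\qquad \vartheta=2\pi|\nu_2|\,\omega^2+O(\omega^4)>0 .$$

The function $\vartheta$ is analytic in $\omega^2$, and $\vartheta/2\pi$ is the distance of the renormalized angular momentum from $l$.

Let $\mathcal Mw_1=\xi w_1$ and $\mathcal Mw_2=\xi^{-1}w_2$. Conjugation preserves each eigenspace, so we can take $w_1$ and $w_2$ real for real $\omega$ and analytic in $\omega^2$. Write

$$\psi=\alpha_1w_1+\alpha_2w_2,\qquad d_j=W[w_j,g],\qquad \rho=\frac{\alpha_2d_2}{\alpha_1d_1},\qquad e_j=\frac{\bar d_j}{d_j}.$$

Both $\psi$ and $g$ carry flux, so neither is a multiple of a real solution. Hence all $\alpha_j$ and $d_j$ are non-zero. Equation (7) becomes

$$R=-\frac{e_1+\rho e_2}{1+\rho}. \tag{11}$$

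### B. Continuation to other sheets

We now regard $\omega$ as a point of the Riemann surface of $\ln\omega$. A subscript $k$ means evaluation at $\omega e^{2\pi ik}$, with $\omega>0$ small. Put

$$\eta=e^{4\pi M\omega},\qquad y=e^{2\pi c\omega}.$$

The continuation of $g$ is the solution that decays as $e^{i\omega x}$ on the ray $\arg r=\pi/2-\arg\omega$. Its existence and holomorphy are standard for an irregular singular point of rank one [14]. Since $x(re^{-2\pi i})=x(r)-4\pi iM$, we have

$$g_k=\eta^k\mathcal M^{-k}g,\qquad D_k=\eta^k\alpha_1d_1\,(\xi^k+\rho\xi^{-k}). \tag{12}$$

For $\omega>0$ we have $g(\omega e^{i\pi})=\bar g$ and $W[g(\omega e^{i\pi}),g(\omega)]=2i\omega$. Continuing the last identity by half a turn gives $W[\bar g,\eta\mathcal M^{-1}g]=W[\bar g,g]$. We insert

$$W[w_1,w_2]\,g=d_1w_2-d_2w_1 \tag{13}$$

and obtain

$$\frac{e_2}{e_1}=\frac{1-\eta/\xi}{1-\eta\,\xi}. \tag{14}$$

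This is the relation between monodromy and Stokes data of Ref. [11], in our notation.

To continue $N^\pm$, we move the part of the contour beyond $r_0$. The new contour follows the circle $|r|=r_0$ and then the ray $\arg r=\pm\pi/2-\arg\omega$. On this ray $e^{\pm i\omega t}$ decays faster than any solution grows, because $v<1$. The physical values correspond to $0\le\pm\arg\omega\le\pi$.

The difference $\Delta^\pm=N^\pm_1-N^\pm_0$ is an integral along a Hankel contour. One turn of this contour replaces $w$ by $\mathcal Mw$ and, by Eq. (6), multiplies $e^{\pm i\omega t}$ by $y^{\pm1}$. Thus

$$N^\pm_{k+1}(w)-N^\pm_k(w)=y^{\pm k}\Delta^\pm(\mathcal M^kw).$$

Since $\xi$ is not real, we can sum this recurrence:

$$N^\pm_k(w)=n^\pm(w)+y^{\pm k}\,\Pi^\pm(\mathcal M^kw),\qquad \Pi^\pm=\Delta^\pm\circ(y^{\pm1}\mathcal M-1)^{-1}. \tag{15}$$

Here $n^\pm$ do not depend on $k$.

By Eq. (8), $N^-_k(w)$ is the complex conjugate of $N^+_{-k}(\bar w)$. Comparing the geometric sequences in Eq. (15), we obtain our substitute for Watson's theorem,

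$$\Pi^-(w_j)=\overline{\Pi^+(w_j)},\qquad j=1,2. \tag{16}$$

The wave form is real analytic for real $\omega\ne0$, so the data fix its continuation from each half axis. The continuation $Z^>$ from positive frequencies is Eq. (8). The continuation $Z^<$ from $\arg\omega=\pi$ is Eq. (8) with $N^-(\omega e^{-2\pi i},\psi)$ in place of $N^-(\omega,\psi)$. Their difference involves only the incoming leg, through the functional

$$Q(\omega,w)=N^-(\omega,w)-N^-(\omega e^{-2\pi i},w),\qquad Q=\Pi^-\circ(1-y\mathcal M^{-1}).$$

### C. The incoming leg

**Lemma 2.** *Let $\beta=1/v$, let $P_l$ be the Legendre polynomial, and let $P_l^{(n)}$ be its $n$-th derivative at $\beta$. The numbers*

$$I_2=\frac{(\beta^2-1)^2P_l^{(2)}}{\Lambda\beta},\qquad I_3=\frac{(\beta^2-1)^2\big(3\beta P_l^{(2)}-\lambda P_l^{(1)}\big)}{\Lambda\lambda\beta}$$

*are non-zero. As $\omega\to0$ with fixed argument,*

$$Q(\omega,g)=2\pi\beta L\,\omega\,e^{im\phi_\infty}\,[I_2+o(1)]. \tag{17}$$

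*For $\omega=i\sigma$ and $\sigma\to0^+$,*

$$\arg Q(i\sigma,g)=\text{const}+\frac{mL}{Ev}\frac{I_3}{I_2}\,\sigma+o(\sigma). \tag{18}$$

*Proof.* Put $s=i\omega r$. We deform the Hankel contour of $Q$ so that it comes in along the positive $s$ axis, runs clockwise around $|s|=1$, and goes out again.

As $\omega\to0$, the radial equation tends to the flat one, uniformly on $|s|\ge1$. The Volterra equation that defines $g$ then shows that $g$ tends to

$$g^{\rm flat}=e^s\sum_{n=0}^l\frac{(l+n)!}{n!\,(l-n)!}\,(-2s)^{-n}.$$

For any $\delta>0$ and all small $\omega$, Gronwall's inequality bounds $g$ and $\partial_sg$ on the contour by a fixed multiple of $e^{(1+\delta)|s|}$. Also $e^{-i\omega t}=O(e^{-(\beta-\delta)|s|})$ there. Since $\beta>1$, dominated convergence applies.

The limiting integrand is $i\beta L\omega e^{im\phi_\infty}s^{-2}e^{-\beta s}(\partial_s-v)(sg^{\rm flat})$. It is single valued, so only the residue at $s=0$ survives. This gives Eq. (17) with

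$$I_j=\operatorname{Res}\,s^{-j}e^{-\beta s}(\partial_s-v)(sg^{\rm flat})=j\varrho_j+(\beta-\beta^{-1})\varrho_{j-1},$$

where $\varrho_j=\operatorname{Res}\,s^{-j}e^{-\beta s}g^{\rm flat}$.

The explicit sum gives $\varrho_1=P_l(\beta)$. Moreover, $d\varrho_{j+1}/d\beta=-\varrho_j$, and $\varrho_j=0$ at $\beta=1$ for $j\ge2$. Legendre's equation then yields

$$\varrho_2=-\frac{(\beta^2-1)P_l^{(1)}}{\Lambda},\qquad \varrho_3=\frac{(\beta^2-1)^2P_l^{(2)}}{\Lambda\lambda},$$

and hence the stated $I_2$ and $I_3$.

The zeros of $P_l^{(1)}$ lie symmetrically in $(-1,1)$. Therefore $P_l^{(2)}>0$ for $\beta\geq1$, and $\beta P_l^{(2)}/P_l^{(1)}$ does not exceed its value $\lambda/4$ at $\beta=1$. It follows that $I_2>0>I_3$.

For $\omega=i\sigma$, we split $e^{im(\phi-\phi_\infty)}$ into a cosine and a sine. The other factors of the integrand are real on the positive $r$ axis, and conjugation reverses the contour. After removing $e^{im\phi_\infty}$, both integrals are therefore purely imaginary.

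The cosine tends to 1, and the sine is $mL\sigma/(Evs)+O(\sigma^2/s^2)$. The same limit shows that the ratio of the two integrals is $mL\sigma I_3/(EvI_2)+o(\sigma)$. This is Eq. (18). ∎

In particular, $Q(\omega,g)\ne0$ for small $\omega>0$. Hence $\Pi^-\ne0$, and $\Pi^+\ne0$ by Eq. (16).

## IV. Reconstruction from the wave form

### A. The reflection amplitude

Fix a small $\omega>0$ outside the countable set where some $D_k$ vanishes. Put $B_j^\pm=C\,\Pi^\pm(w_j)/d_j$ and $b_j=C\,Q(w_j)/d_j$, so that

$$b_1=(1-y/\xi)B_1^-,\qquad b_2=(1-y\xi)B_2^-. \tag{19}$$

Equations (12) and (15) give, for all integers $k$,

$$Z_k^>-Z_k^<=\gamma^k\,\frac{b_1+\rho b_2\zeta^k}{1+\rho\zeta^k},\qquad \gamma=\frac1{\eta y},\quad\zeta=\xi^{-2}, \tag{20}$$

$$(\xi^k+\rho\xi^{-k})Z_k^>=\eta^{-k}\Big[n+\sum_\pm y^{\pm k}\big(B_1^\pm\xi^k+\rho B_2^\pm\xi^{-k}\big)\Big], \tag{21}$$

with $n$ independent of $k$. By Eq. (13) and Lemma 2, $b_1\ne b_2$. We proceed in three steps, using the linear independence of geometric sequences with distinct ratios.

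**1. Equation (20) determines $\gamma$, $\xi$, $\rho$, $b_1$ and $b_2$.** Mark a second encounter with the same data by tildes. Then

$$\gamma^k(b_1+\rho b_2\zeta^k)(1+\tilde\rho\tilde\zeta^k)=\tilde\gamma^k(\tilde b_1+\tilde\rho\tilde b_2\tilde\zeta^k)(1+\rho\zeta^k).$$

Comparing the moduli of the ratios gives $\gamma=\tilde\gamma$.

Suppose $\zeta\ne\tilde\zeta$. Since $\vartheta$ and $\tilde\vartheta$ are small and positive, the numbers $1,\zeta,\tilde\zeta,\zeta\tilde\zeta$ are then distinct. The coefficients of $1$ and $\zeta^k$ give $b_1=\tilde b_1=b_2$, a contradiction.

Hence $\zeta=\tilde\zeta$ and $\xi=\tilde\xi$. The three remaining coefficients give $b_1=\tilde b_1$, $b_2=\tilde b_2$ and $(\rho-\tilde\rho)(b_2-b_1)=0$, so $\rho=\tilde\rho$.

**2. Equation (21) determines $\eta$, $y$ and all $B_j^\pm$.** Its left side is now known. The non-real ratios on its right side have modulus $\gamma$ or $y/\eta$. If $y\ne1$, the second modulus differs from $\gamma$, and it does occur because $\Pi^+\ne0$. If $y=1$, it equals $\gamma$.

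In both cases we can read off $y/\eta$, and thus $\eta$ and $y$. This fixes $M$ and $c$, and then $E$ by Eq. (6). Equation (19) gives $B_j^-$, and Eq. (21) gives $B_j^+$.

**3. Time reversal removes the source.** For at least one $j$ we have $\Pi^+(w_j)\neq0$. Equation (16) then gives

$$B_j^+\big/\,\overline{B_j^-}=(C/\bar C)\,e_j .$$

Equation (14) supplies the other value of $j$, and Eq. (11) yields

$$(C/\bar C)\,R=(K/\bar K)\,e^{2i\omega t_0}R(\omega). \tag{22}$$

By analyticity, this function is known for all $\omega>0$.

### B. The potential

We adapt the classical uniqueness argument of one-dimensional scattering theory [15] to the tail $\Lambda/x^2$. We need two standard properties of Jost solutions [15, 16]. Both limits are taken in the closed upper half plane.

- If $V$ is integrable, $\psi$ and $g$ are holomorphic for $\operatorname{Im}\omega>0$ and continuous up to $\mathbb R\setminus\{0\}$. As $|\omega|\to\infty$, the quantities $\psi e^{i\omega x}$, $ge^{-i\omega x}$ and $D/2i\omega$ tend to 1.
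- If $\int^\infty x|V-\Lambda/x^2|\,dx<\infty$, then $(-i\omega)^lg\to(2l-1)!!\,u_2$ as $\omega\to0$, together with the first derivative in $x$.

They apply to $V_l$ and its translates, since $V_l-\Lambda/x^2=O(x^{-3}\ln x)$.

The function $\omega^lD$ has no zeros in the closed upper half plane, including the origin. For real $\omega\neq0$ this follows from Eq. (7). Any other zero would have $\omega^2\le0$ by self-adjointness. Integration by parts would then give

$$\int\Big(\big|\psi'+r'\psi/r\big|^2+(\lambda A/r^2-\omega^2)\,|\psi|^2\Big)dx=0,$$

which is impossible.

It follows that $R=-W[\psi,\bar g]/D\to(-1)^{l+1}$ as $\omega\to0$. This fixes $K/\bar K$ in Eq. (22). We therefore know $e^{2i\omega t_0}R$, which is the reflection amplitude of $V_l(x+t_0)$.

**Lemma 3.** *Two such translated potentials with the same $l$ and the same reflection amplitude are equal.*

*Proof.* The ratio $D/\tilde D$ is holomorphic in the upper half plane. It is continuous and non-zero up to the boundary, and it tends to 1 at infinity. By Eq. (7), it has modulus 1 on the real axis. The maximum principle, applied to it and to its inverse, gives $D=\tilde D$.

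For fixed $x$, put

$$H(\omega)=2i\omega\,(\psi\tilde g-\tilde\psi g)/D .$$

This function is holomorphic in the upper half plane, is $O(\omega)$ at zero, and vanishes at infinity. On the real axis, Eq. (7) gives $H=\bar g\tilde g-\overline{\tilde g}g$, which is purely imaginary. The harmonic function $\operatorname{Re}H$ thus vanishes, and so $H=0$.

Hence $g/\tilde g$ is real for real $\omega$. Since $W[\bar g,g]=W[\overline{\tilde g},\tilde g]=2i\omega$, we get $g=\pm\tilde g$. The potentials are therefore equal. ∎

It remains to fix the translation. We have $V_l=\Lambda/r^2-(2\Lambda+6)M/r^3+O(r^{-4})$. The expansion of $V_l(x)$ through order $x^{-3}$ thus depends only on $l$ and $M$, which are known. A translation by $t_0$ changes the coefficient of $x^{-3}$ by $-2\Lambda t_0$. So $t_0$, $R$ and $V_l$ are determined, and Theorem 1 is proved.

### C. The metric and the orbit

By Eq. (5), the potentials of two multipoles give $A/r^2$ and $q=r(1/r)''$ as functions of $x$. The function $1/r$ solves $Y''=qY$ with $Y\sim1/x$ at infinity. The independent solution $r^{-1}\int r^2dx$ grows as $x^2$, so this condition fixes $1/r$. Thus $r(x)$ and $A(x)$ are determined.

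In the class (4), $M$ already fixes $r(x)$. A single potential then gives $A$, and hence $h$.

Once the metric is known, so are $w_j$ and $d_j$. By Eq. (13), the coefficients $b_j$ then give $C\,Q(\omega,g)$, which we continue to $\omega=i\sigma$. There the phase of $C$ is constant. Since $v$ is known and $I_3/I_2\neq0$, Eq. (18) determines $L$ whenever $m\ne0$.

Finally, take any encounter and any $l$. Let $\chi(x)$ be a small smooth function, compactly supported between the horizon and the periastron. Put

$$\tilde r=r+\chi,\qquad \tilde A=\frac{\tilde r^2}{\lambda}\Big[V_l-\tilde r\Big(\frac1{\tilde r}\Big)''\Big].$$

The new metric satisfies (i)–(iii). It has the same $V_l$, and it is unchanged along the orbit. By Eq. (8), all the wave forms of this $l$ are unchanged. One multipole thus leaves an infinite-dimensional degeneracy, and Theorem 2 is proved.

## V. Reconstruction from the energy spectrum

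### A. The renormalized angular momentum

The function $|Z|^2$ continues from $\omega>0$ as $Z^>(\omega)\overline{Z^>(\bar\omega)}$. By Eq. (21), its value on sheet $k$ is

$$\Sigma(k)=\frac{\mathcal N(k)\,\mathcal N^*(k)}{\mathcal D(k)\,\mathcal D^*(k)}.$$

Here $\mathcal D=\xi^k+\rho\xi^{-k}$, $\mathcal N$ is the bracket in Eq. (21), and $X^*(k)=\overline{X(-\bar k)}$.

We extend $\Sigma$ to complex $k$ by $\xi^k=e^{i\vartheta k}$ and $y^k=e^{2\pi c\omega k}$. Two encounters with the same spectrum have the same extension. Indeed, after clearing denominators, the difference is a finite sum of exponentials in $k$ whose exponents have imaginary parts in $(-\pi,\pi)$. Such a sum vanishes identically if it vanishes on the integers.

The zeros of $\mathcal D$ and of $\mathcal D^*$ form two progressions $k_j=k_0+j\pi/\vartheta$. Counted with multiplicity, the poles of $\Sigma$ therefore have density at most $2\vartheta/\pi$ per unit of $\operatorname{Re}k$. We show that this bound is attained.

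Along either progression, $\mathcal M^{k_j}\psi=(-1)^jw_*$, where $w_*$ is a fixed solution with non-zero components along both $w_1$ and $w_2$. Up to a constant factor,

$$\mathcal N(k_j)=\text{const}+(-1)^j\big[y^{k_j}\Pi^+(w_*)+y^{-k_j}\Pi^-(w_*)\big].$$

Since $E^2\ne3/2$, we have $y\ne1$. This expression then vanishes for at most four values of $j$, unless $\Pi^+(w_*)=\Pi^-(w_*)=0$. By Eq. (16), that exception requires

$$p=\Pi^+(w_1)/\Pi^+(w_2)$$

to be finite, non-zero and real.

The zero set of $\mathcal D\mathcal D^*$ is invariant under $k\to-\bar k$, so the same conclusion holds for $\mathcal N^*$. Outside the exceptional case, only finitely many poles cancel, and the density is exactly $2\vartheta/\pi$.

The same argument applies at negative frequencies, with the sheets counted from the physical one and $p$ evaluated at $\arg\omega=\pi$. If $p$ is identically zero or infinite, the exception never occurs. Otherwise $p$ is meromorphic, and Eq. (15) gives $p(\omega e^{2\pi i})=\xi^2p(\omega)$.

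If $p$ were real on both rays $\arg\omega=0$ and $\arg\omega=\pi$, two Schwarz reflections would give $p(\omega e^{2\pi i})=p(\omega)$. This contradicts $\xi^2\ne1$. On at least one ray, the exception therefore occurs only at isolated frequencies.

Comparing pole densities on that ray gives $\vartheta\le\tilde\vartheta$. Both functions are even in $\omega$, so exchanging the two encounters gives $\vartheta=\tilde\vartheta$. This proves the first part of Theorem 3.

### B. The deformation parameter

Take $l=2$ and $h=1+\epsilon M^3/r^3$. Set $2M=1$ and $e=\epsilon/2$, so that

$$V_2=\Big(1-\frac1r\Big)\Big(\frac6{r^2}-\frac3{r^3}+\frac e{r^5}\Big).$$

Write Eq. (9) as $w=\sum_na_nr^{s_n}$, with $s_n=n-(\nu-2)$ and $a_{-2}=1$. Abbreviating $s=s_n$, the radial equation becomes

$$(s-3)(s+2)a_n-(2s+5)(s-2)a_{n+1}+(s+3)(s-1)a_{n+2}-e(a_{n+3}-a_{n+4})+\omega^2a_{n-2}=0. \tag{23}$$

We solve it downwards in $n$ at each order. The symbol $\simeq$ denotes equality up to a term independent of $e$.

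| Order | Coefficients at this order |
|---|---|
| $\omega^0$ | $a_{-3}=\frac56,\quad a_{-4}=\frac57,\quad a_{-5}\simeq\frac e{24},\quad a_{-6}\simeq\frac{13e}{216}$ |
| $\omega^2$ | $a_0=\frac16,\quad a_{-1}=\frac7{12},\quad a_{-3}\simeq\frac e{48},\quad a_{-4}\simeq\frac{79e}{1512}$ |
| $\omega^4$ | $a_2=\frac1{24},\quad a_1=\frac7{48},\quad a_{-1}\simeq-\frac e{192}$ |

The equation with $n=-2$ then gives

$$5\nu_2=-\frac73+\frac12-\frac57=-\frac{107}{42},\qquad 5\nu_4\simeq e\Big(\frac1{48}+\frac7{48}-\frac1{24}-\frac{79}{1512}\Big)=\frac{55e}{756}.$$

To use $\nu_4$, we need a smaller remainder than in Lemma 1. At $\omega=0$, Eq. (23) gives the growing solution $u_1=r^3-e/6-e/(8r)+\dots$. The resonant equation $n=-2$ reads $-e/2+e/2=0$, so $u_1$ has no logarithm and $\mathcal M(0)=1$.

In a basis that starts with the solution of Eq. (10), the off-diagonal entries of $\mathcal M$ are therefore $O(\omega^6)$ and $O(\omega^2)$. The first diagonal entry is $m_{11}=e^{2\pi i\nu}+O(\omega^6)$. Since $\det\mathcal M=1$ and $m_{11}=1+O(\omega^2)$,

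$$\operatorname{tr}\mathcal M=m_{11}+m_{11}^{-1}+O(\omega^8)=2\cos2\pi\nu+O(\omega^8).$$

Restoring $M$, we find

$$\frac{\vartheta}{2\pi}=\frac{214}{105}(M\omega)^2-\Big(\nu_4^{\rm S}+\frac{22}{189}\,\epsilon\Big)(M\omega)^4+O(\omega^6), \tag{24}$$

where $\nu_4^{\rm S}$ is a pure number, the Schwarzschild value of this coefficient. The spectrum determines the left side. The first coefficient then gives $M$, and the second gives $\epsilon$. This completes the proof of Theorem 3.

## VI. Summary and conclusions

We have asked whether the radiation from one flyby identifies a non-rotating black hole when the orbit is unknown. Pei and Bambi [3] gave numerical evidence that it does for one deformation parameter, near one reference model.

For the axial equation (5), we have proved a global statement. The mode $l=2$, $m=1$ determines an arbitrary Johannsen–Psaltis deformation function, together with $E$ and $L$. Adding the mode $l=3$, $m=2$ determines both functions of any metric satisfying (i)–(iii), including the region inside the periastron. Two multipoles are the minimum for this. In the one-parameter family, the energy spectrum alone fixes $M$ and $\epsilon$ for $E^2\ne3/2$.

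These are uniqueness results for exact data, with the modes referred to the orbital plane. The proofs use analytic continuation, and we give no bound on the effect of noise. The step from the potential to the metric depends on the assumed field equations, since different theories can share the same axial potential [17]. Rotating black holes, and the energy spectrum at $E^2=3/2$, remain open.

## References

[1] T. Johannsen and D. Psaltis, Phys. Rev. D **83**, 124015 (2011).

[2] L. Rezzolla and A. Zhidenko, Phys. Rev. D **90**, 084009 (2014).

[3] G. Pei and C. Bambi, arXiv:1508.00344.

[4] F. D. Ryan, Phys. Rev. D **52**, 5707 (1995).

[5] S. H. Völkel and E. Barausse, arXiv:2007.02986; S. H. Völkel, N. Franchini and E. Barausse, arXiv:2202.08655.

[6] T. Daudé and F. Nicoleau, arXiv:0904.2064; T. Daudé, D. Gobin and F. Nicoleau, arXiv:1310.0733.

[7] N. Oshita, arXiv:2309.05725; R. F. Rosato, F. Crescimbeni, S. Yi, E. Berti and P. Pani, arXiv:2604.11895.

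[8] A. Feizmohammadi, SIAM J. Math. Anal. **57**, 5089 (2025).

[9] K. M. Watson, Phys. Rev. **88**, 1163 (1952).

[10] S. Mano, H. Suzuki and E. Takasugi, Prog. Theor. Phys. **96**, 549 (1996).

[11] A. Castro, J. M. Lapan, A. Maloney and M. J. Rodriguez, arXiv:1304.3781; Z. Nasipak, arXiv:2412.06503.

[12] F. Fucito, J. F. Morales and R. Russo, arXiv:2408.07329; M. M. Ivanov, Y.-Z. Li, J. Parra-Martinez and Z. Zhou, arXiv:2504.07862; A. Geralico, arXiv:2603.11774.

[13] U. H. Gerlach and U. K. Sengupta, Phys. Rev. D **19**, 2268 (1979). We use the form in Eq. (69) of C. Gundlach and J. M. Martín-García, arXiv:gr-qc/9906068.

[14] F. W. J. Olver, *Asymptotics and Special Functions* (Academic Press, 1974), Ch. 7.

[15] L. D. Faddeev, Trudy Mat. Inst. Steklov **73**, 314 (1964); P. Deift and E. Trubowitz, Commun. Pure Appl. Math. **32**, 121 (1979).

[16] R. G. Newton, *Scattering Theory of Waves and Particles*, 2nd ed. (Springer, 1982), Ch. 12.

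[17] K. Takahashi and Y. Watanabe, arXiv:2610.37915.
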